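\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\fU}{\mathfrak U}
\newcommand{\fC}{\mathfrak C}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cY}{\mathcal Y}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\sym}{Sym}

\title[Testing isomorphism of $H$-graphs]{Testing isomorphism of $H$-graphs with unicyclic $H$ is fixed-parameter tractable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An $H$-graph is an intersection graph of connected subgraphs of a subdivision of $H$. Isomorphism of $H$-graphs is known to be fixed-parameter tractable when $H$ is a tree, and as hard as general graph isomorphism when $H$ is connected and has two cycles. We settle the remaining case. If $H$ has one cycle and $\ell$ leaves, then an $n$-vertex $H$-graph can be canonized in time $2^{O(\ell)}n^{O(1)}$, with no representation given. This completes the dichotomy for the isomorphism problem of $H$-graphs. The main tool is a canonical description of polynomial size for graphs whose small induced subgraphs are all circular-arc. It also shows that isomorphism is fixed-parameter tractable in the vertex deletion distance to circular-arc graphs.
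\end{abstract}

\maketitle

\section{Introduction}

No polynomial-time algorithm is known for the graph isomorphism problem. Babai's algorithm \cite{Bab} runs in quasipolynomial time, and a recent preprint \cite{HJ} gives the bound $n^{O(\log n)}$. Polynomial bounds are available when a structural parameter, such as the degree \cite{Luks}, is bounded. For some parameters, such as treewidth \cite{LPPS}, the problem is \emph{fixed-parameter tractable} (FPT): the exponent of the polynomial does not depend on the parameter.

We consider the parametrization introduced by Bir\'o, Hujter and Tuza \cite{BHT}. A graph is an \emph{$H$-graph} if it is the intersection graph of connected subgraphs of a subdivision of $H$. Every graph is an $H$-graph for some $H$. A path $H$ gives the interval graphs, a cycle gives the circular-arc graphs, and all trees together give the chordal graphs. The basic question is for which $H$ the isomorphism problem is tractable.

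For interval graphs there is a linear-time algorithm \cite{LB}. Circular-arc graphs resisted for much longer. The algorithm in \cite{Hsu} was refuted in \cite{Cur}, and a polynomial-time algorithm was given by Krawczyk \cite{Kra,Kra2}. For trees $H$, Arvind, Nedela, Ponomarenko and Zeman \cite{ANPZ} proved that the problem is FPT in the number $\ell$ of leaves, with a double exponential dependence on $\ell$. Another FPT algorithm is due to A\u{g}ao\u{g}lu \c{C}a\u{g}{\i}r{\i}c{\i} and Hlin\v{e}n\'y \cite{AH}. In the other direction, the problem is GI-complete, i.e., polynomial-time equivalent to general graph isomorphism, as soon as a component of $H$ has two cycles \cite{CTVZ,AZ}.

This leaves the graphs $H$ with one cycle. It is asked in \cite{ANPZ} whether this case is polynomial for a fixed number of leaves; see also \cite{AH}. An FPT algorithm is known for \emph{proper} $H$-graphs, in whose representations no subgraph properly contains another \cite{AZ}. We answer the question in full.

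\smallskip
\noindent\textbf{Results of this paper}
\smallskip

Let $\fU_\ell$ be the class of graphs in which every connected component is an $H$-graph for some connected $H$ with at most one cycle and at most $\ell$ leaves. It is closed under taking induced subgraphs. It contains all circular-arc graphs and all chordal graphs of leafage at most $\ell$.

\begin{theorem}\label{main}
Given an $n$-vertex colored graph $X\in\fU_\ell$, a canonical labeling of $X$ and a generating set of $\aut(X)$ can be found in time $2^{O(\ell)}n^{O(1)}$. For $\ell\ge2$, isomorphism of two such graphs can also be tested in time $n^{O((\log\ell)^c)}$, where $c$ is an absolute constant.
\end{theorem}

The algorithms are given neither $\ell$, nor $H$, nor a representation. This matters, because it is NP-hard to decide whether a graph is an $H$-graph for some unicyclic $H$ \cite{AZ}. Together with the known hardness results, we obtain a complete classification.

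\begin{theorem}\label{dich}
Let $\cH$ be any set of graphs, and consider isomorphism testing for the graphs that are $H$-graphs for some $H\in\cH$. The problem is solvable in polynomial time if the components of the graphs in $\cH$ have at most one cycle and a bounded number of leaves. Otherwise it is GI-complete.
\end{theorem}

The method also gives a common extension of two tractable cases, circular-arc graphs and graphs with small color classes.

\begin{theorem}\label{del}
Let $X$ be an $n$-vertex colored graph that can be made circular-arc by deleting at most $d$ vertices of each color. Then a canonical labeling of $X$ can be found in time $2^{O(d)}n^{O(1)}$. In particular, graph isomorphism is FPT in the vertex deletion distance to circular-arc graphs, and in that to interval graphs.
\end{theorem}

For a fixed deletion distance to interval graphs, a logarithmic-space algorithm was given in \cite{DER}.

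The main difficulty in Theorem~\ref{main} is that the set of vertices represented on the cycle of $H$ is not determined by $X$. We never compute it. The proof has three steps.

In Section~\ref{s:tree} we cover the relevant edges of a prime graph $X$ by canonically colored cliques. Only $O(\ell)$ cliques of each color contain a vertex represented off the cycle. In Section~\ref{s:crit} we set aside all the small color classes of cliques. An averaging argument shows that the remaining graph is \emph{locally} circular-arc: all its small induced subgraphs are circular-arc.

The remaining graph need not be circular-arc, so the known structure theory does not apply to it. Sections~\ref{s:poset} and~\ref{s:desc} develop a replacement. They describe such a graph by nested tuples and multisets of polynomial total size, in a way that stays faithful under any labeling of the vertices.

In Section~\ref{s:alg} we label each vertex by the set-aside cliques containing it. This gives a higher-order hypergraph with color classes of size $O(\ell)$, to which the algorithms of \cite{SW,Neu} apply.

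We end the introduction with the sources of the ideas we use. Reducing to higher-order hypergraphs with small color classes through Weisfeiler--Leman colorings is the strategy of \cite{ANPZ}. Treating small obstructions separately from long ones is familiar from \cite{CM}. Normalized models, their connection with two-dimensional orders, and the complementing of arcs come from \cite{Tuc,Spi,Hsu,McC}. Our use of crossing sets follows \cite{FG,CE,HM}, and the auxiliary graph $F$ in Section~\ref{s:desc} is a flipped graph as in \cite{KSS,GN}.

\section{Preliminaries}

\subsection{General notation}
A construction is \emph{canonical} if it commutes with isomorphisms. Colors are always linearly ordered, so choosing the first color class with an invariant property is canonical. A set $S$ \emph{splits} a set $B$ if it meets $B$ but does not contain it.

Two subsets of a finite set $A$ \emph{cross} if they divide $A$ into four nonempty pieces. The \emph{cells} of a family of subsets are the maximal subsets of $A$ split by no member of the family.

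\begin{lemma}\label{cell}
Let $\cD$ be a family of at least two subsets of $A$ that is connected under crossing. If $D$ crosses no member of $\cD$, then $D$ or $A\setminus D$ lies in a cell of $\cD$.
\end{lemma}
\begin{proof}
For each $S\in\cD$, one of $D$ and $A\setminus D$ lies on one side of $S$. If $D$ lies on one side of $S$ and $A\setminus D$ on one side of $S'$, then these two sides cover $A$, so $S$ and $S'$ do not cross. By connectivity, the same one of the two sets works for all $S$.
\end{proof}

\subsection{Graphs}
The vertex set of $X$ is denoted by $\Omega=\Omega(X)$. We write $N[v]$ for the closed neighborhood of a vertex $v$, and $N(Y)$ for the set of vertices outside $Y$ with a neighbor in $Y$. A vertex is \emph{simplicial} if $N[v]$ is a clique and \emph{universal} if $N[v]=\Omega$. Distinct vertices are \emph{twins} if $N[u]=N[v]$.

A set $M\subseteq\Omega$ is a \emph{module} if every vertex of $N(M)$ is adjacent to all of $M$. A graph with at least four vertices is \emph{prime} if it has no module $M$ with $1<|M|<|\Omega|$. Prime graphs are connected.

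Call adjacent vertices $u,v$ \emph{covering} if no vertex outside $N[u]$ is equal or adjacent to a vertex outside $N[v]$. The only structural result on circular-arc graphs that we need is the existence of normalized models.

\begin{theorem}[{\cite{Tuc,Hsu}; see \cite[Section~2]{Kra}}]\label{norm}
A circular-arc graph without twins and universal vertices has a representation by closed arcs with pairwise distinct endpoints such that, for distinct vertices $u,v$:
\begin{enumerate}
\item the arc of $u$ lies in the arc of $v$ if and only if $N[u]\subseteq N[v]$;
\item the two arcs cover the circle if and only if $u,v$ are covering.
\end{enumerate}
\end{theorem}

Throughout the paper $k=5000$. A graph is \emph{locally circular} if all its induced subgraphs with at most $k$ vertices are circular-arc. For example, any disjoint union of cycles of length greater than $k$ is locally circular.

\subsection{Colorings}\label{s:col}
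A coloring of a structure with binary relations is \emph{equitable} if, for each relation and any two classes $\Delta,\Gamma$, all elements of $\Delta$ have equally many successors, and equally many predecessors, in $\Gamma$. Color refinement finds a canonical equitable refinement of any coloring in polynomial time.

The $2$-dimensional Weisfeiler--Leman algorithm finds, in polynomial time, a canonical coloring $c$ of the pairs of elements. The color of $z$ is $c(z,z)$. The color of a pair determines the colors of its entries and the relations between them. We use the following standard properties \cite{CP}.
\begin{enumerate}
\item[(W1)] The coloring $z\mapsto c(z,z)$ is equitable, and so is $z\mapsto c(y,z)$ for each fixed $y$.
\item[(W2)] If $z$ and $z'$ have the same color, then for every $y$ there is $y'$ with $c(y',z')=c(y,z)$.
\end{enumerate}

\subsection{Hypergraphs}
A \emph{higher-order hypergraph} over a colored set $\Sigma$ is an expression built from elements of $\Sigma$ and integers by forming finite tuples and multisets, nested to any depth. Its size is $|\Sigma|$ plus its written length, with integers in unary. Isomorphisms are the color preserving bijections of the ground sets that carry one expression to the other. Such expressions are encoded by hereditarily finite sets with polynomial overhead.

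\begin{theorem}\label{hyp}
Consider higher-order hypergraphs of size at most $s$ over colored sets with classes of size at most $b$, where $b\ge2$.
\begin{enumerate}
\item A canonical form can be computed in time $2^{O(b)}s^{O(1)}$.
\item Isomorphism can be tested in time $s^{O((\log b)^c)}$ for an absolute constant $c$.
\end{enumerate}
\end{theorem}
\begin{proof}
Statement (1) is the canonization theorem of Schweitzer and Wiebking \cite{SW} for hereditarily finite objects with bounded color classes.

For (2) we use Neuen's theorem \cite{Neu}. Given two ordinary hypergraphs of size $s$ and a coset of a permutation group whose composition factors embed in $\sym(b)$, it finds the isomorphisms in this coset in time $s^{O((\log b)^c)}$. Encode the inputs by sets only. Let $O_i,O_i'$ be their sets of subexpressions of depth at most $i$, starting with $O_0=\Sigma$ and $O_0'=\Sigma'$. The color preserving bijections $\Sigma\to\Sigma'$ that take $O_i$ to $O_i'$ form the empty set or a coset of a group of the required kind, and this group acts faithfully on $O_i$. Since $O_{i+1}\setminus O_i$ is an ordinary hypergraph on $O_i$, Neuen's algorithm gives the coset for $i+1$. The last coset is the set of isomorphisms.
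\end{proof}

Unlike in the hypergraph algorithm of \cite{ANPZ}, the exponents here do not depend on the depth of nesting. We will need this.

\section{The elimination tree of a prime graph}\label{s:tree}

In this section $X\in\fU_\ell$ is prime. For the analysis only, fix a connected graph $H$ with exactly one cycle and at most $\ell$ leaves, and a representation $v\mapsto H_v$ of $X$ by connected subgraphs of $H$. (A cycle can be attached to a tree without adding leaves.) We call the vertices of $H$ \emph{points} and put $H_Y=\bigcup_{v\in Y}H_v$.

The edges off the cycle are partitioned into at most $2\ell$ paths whose inner points have degree $2$. We call these paths \emph{branches}. A vertex $v$ is \emph{central} if $H_v$ meets the cycle.

\begin{lemma}\label{central}
The central vertices induce a circular-arc graph. If a clique contains a noncentral vertex, then the subgraphs representing its vertices have a common point. An induced subgraph without simplicial vertices contains only central vertices.
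\end{lemma}
\begin{proof}
For central $v$, the intersection of $H_v$ with the cycle is connected. If the subgraphs of two central vertices meet in a pendant tree, then both contain the point where that tree is attached. This proves the first statement.

For noncentral $v$, let $t_v$ be the point of $H_v$ closest to the cycle. In a set $Q$ containing noncentral vertices, choose one with $t_v$ farthest from the cycle. Then $t_v\in H_w$ for every neighbor $w\in Q$ of $v$, since otherwise $w$ would be noncentral with $t_w$ farther away. Both remaining statements follow.
\end{proof}

\subsection{Nodes and bags}
Put $X_1=X$. Let $L_i$ be the set of all simplicial vertices of $X_i$, and let $X_{i+1}=X_i-L_i$. Stop when no simplicial vertex remains, and let $K$ be the remaining set of vertices. All vertices of $K$ are central.

A \emph{node} is a set $Y$ that is a component of $X[L_1\cup\dots\cup L_i]$ for some $i$. Two nodes are either nested, or disjoint and nonadjacent. Ordered by inclusion under an additional root, the nodes form the \emph{elimination tree}. The root does not count as a node, and a node counts as its own descendant.

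If $L_i$ is the last layer meeting $Y$, put $Z(Y)=Y\cap L_i$. The children of $Y$ are the components of $X[Y\setminus Z(Y)]$. The \emph{bag} of $Y$ is $\beta(Y)=Z(Y)\cup N(Y)$, and the bag of the root is $K$. Clearly $N(Y)$ lies in the bag of the parent of $Y$, and this bag is disjoint from $Y$.

\begin{lemma}\label{bags}
The bag of a node is a clique and determines the node. Every clique meeting a node $Y$ lies in the bag of a descendant of $Y$. The bag of a childless node is a maximal clique.
\end{lemma}
\begin{proof}
We show by induction on $i$ that $\beta(Y)$ is the closed neighborhood in $X_i$ of any $z\in Z(Y)$, where $Z(Y)\subseteq L_i$. For every child $Y'$, the set $N(Y')$ is a clique by induction, and it meets $Z(Y)$. Hence $Z(Y)$ is connected and every vertex of $N(Y)$ has a neighbor in $Z(Y)$. Adjacent simplicial vertices of $X_i$ have equal closed neighborhoods in $X_i$, and the claim follows.

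Thus $\beta(Y)$ is a clique, and $Z(Y)$ is its part in the earliest layer that it meets. Now take a clique meeting $Y$ and a vertex $z$ of it in the earliest possible layer. Then $z\in Y$, so $z\in Z(Y')$ for a descendant $Y'$, and the clique lies in $\beta(Y')$. Finally, if $Y$ has no children, then $\beta(Y)=N[z]$ in $X$.
\end{proof}

Form a structure on the vertices, the nodes and the root. Its relations are the child and descendant relations, together with $v\in Y$, $v\in N(Y)$ and $v\in\beta(Y)$. Mark each node by its depth and by whether its bag is a maximal clique, and apply the $2$-dimensional Weisfeiler--Leman algorithm. Nodes of the same color have equal values of $|Y|$ and $|N(Y)|$, parents of the same color, and equally many children and descendants of each color.

\subsection{Estimates depending on the number of leaves}
A node $Y$ \emph{touches} a branch if $H_Y$ contains a point of it. It lies \emph{inside} the branch if $H_Y$ consists of inner points of the branch. In that case $H_Y$ is a path and $H-H_Y$ has two components, the \emph{sides} of $Y$.

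Distinct nodes of the same depth have disjoint connected subgraphs $H_Y$. So those touching a branch are linearly ordered along it, and all but the first and the last lie inside it.

\begin{lemma}\label{inside}
Let $Y$ lie inside a branch and have a sibling $Y'$ of the same color. Let $Q$ be the bag of their parent. Then:
\begin{enumerate}
\item one side of $Y$ is met by $H_w$ for every $w\in Q$;
\item distinct descendants of $Y$ have distinct colors.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) If all vertices of $Q$ are central, take the side containing the cycle. Otherwise, by Lemma~\ref{central}, the subgraphs $H_w$ with $w\in Q$ have a common point $p$. If $p\notin H_Y$, take the side containing $p$. If $p\in H_Y$, then $N(Y)=Q$. Since $|N(Y')|=|N(Y)|$, also $N(Y')=Q$, and we take the side containing $H_{Y'}$.

(2) Each maximal clique meeting $Y$ has a common point in $H_Y$. List these cliques as $K_1,\dots,K_r$ in the order of such points, starting from the side given by (1). Every vertex lies in consecutive cliques of the list, and every vertex of $N(Y)$ lies in an initial segment of it. By Lemma~\ref{bags}, we may identify the $K_j$ with the descendants of $Y$ whose bags are maximal cliques.

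Consider the equitable coloring $z\mapsto c(Y,z)$. Call $j\in\{0,\dots,r\}$ a \emph{cut} if $\{K_1,\dots,K_j\}$ is a union of its classes. Both $0$ and $r$ are cuts. Suppose that $a$ and $b$ are consecutive cuts with $b\ge a+2$. The sets
\[
L=N(Y)\cup K_1\cup\dots\cup K_a,\qquad L'=K_{b+1}\cup\dots\cup K_r
\]
are unions of classes. For $a<j\le b$, the sets $K_j\cap L$ form a decreasing chain, and their sizes depend only on the color of $K_j$. A strict decrease would give a new cut, so these sets are all equal. Likewise the sets $K_j\cap L'$ are all equal.

Put $M=(K_{a+1}\cup\dots\cup K_b)\setminus(L\cup L')$. Every maximal clique meeting $M$ is one of $K_{a+1},\dots,K_b$. So each vertex of $N(M)$ belongs to $L\cup L'$ and to one of these cliques, and hence to all of them. Thus $M$ is a module. It contains the nonempty disjoint sets $K_{a+1}\setminus K_{a+2}$ and $K_{a+2}\setminus K_{a+1}$, and it misses $Y'$. This contradicts primeness.

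Hence every $j$ is a cut, and the colors $c(Y,K_j)$ are distinct. A descendant of $Y$ has only one ancestor at the depth of $Y$, so by (W2) the nodes $K_j$ themselves have distinct colors. Two distinct descendants of the same color would have distinct childless descendants of the same color, and these are among the $K_j$.
\end{proof}

\begin{lemma}\label{three}
No branch is touched by three siblings of the same color.
\end{lemma}
\begin{proof}
Let $Y_1,Y_2,Y_3$ be such siblings, in their order along the branch. Apply Lemma~\ref{inside}(1) to $Y_2$. We may assume that $H_{Y_3}$ lies on the side opposite to the one given there. For $w\in N(Y_3)$, the subgraph $H_w$ meets both sides and therefore contains $H_{Y_2}$. Since $|N(Y_2)|=|N(Y_3)|$, we get $N(Y_2)=N(Y_3)$, and $Y_2$ is a module. So $|Y_2|=1$, and then $|Y_3|=1$. But now $Y_2\cup Y_3$ is a module of size two, a contradiction.
\end{proof}

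Call a node \emph{special} if its bag contains a noncentral vertex.

\begin{theorem}\label{few}
There are at most $8\ell$ special nodes of each color.
\end{theorem}
\begin{proof}
A special node touches a branch. So it suffices to show that a set $\cY$ of nodes of one color touching a given branch has at most four members. Assume $|\cY|\ge3$.

Let $\cY_j$ be the set of their ancestors at depth $j$. For $j\ge1$, its members have one color and touch the branch. We have $|\cY_0|=1$, and $|\cY_{j+1}|\le2|\cY_j|$ by Lemma~\ref{three}. Take the least $j$ with $|\cY_j|\ge3$. Then $|\cY_j|\le4$ and two members of $\cY_j$ are siblings. Hence every node of this color has a sibling of the same color.

Some member of $\cY_j$ lies inside the branch. By Lemma~\ref{inside}(2), it has only one descendant with the color of $\cY$. The same then holds for all members of $\cY_j$, so $|\cY|=|\cY_j|\le4$.
\end{proof}

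\section{Critical set of a prime graph}\label{s:crit}

The special nodes depend on the representation. The next lemma replaces them by a canonical set that serves the same purpose.

\begin{lemma}\label{average}
Let $V$ be a colored set and $\cB$ a family of subsets of $V$ of size at most $k$. Suppose that some $S\subseteq V$ meets every member of $\cB$ and has at most $b$ elements of each color. Given only $V$ and $\cB$, one can find in polynomial time a canonical colored set $\Sigma\subseteq V$ that meets every member of $\cB$ and has classes of size at most $kb$.
\end{lemma}
\begin{proof}
Apply color refinement to the incidence graph of $V$ and $\cB$. Let $\Sigma_t$ be the union of the resulting classes in $V$ of size at most $t$. Output $\Sigma_t$ for the least $t$ such that it meets every member of $\cB$. We show that $t\le kb$.

Otherwise there is a color class $\cB'\subseteq\cB$ whose members miss $\Sigma_{kb}$. For a class $\Delta\subseteq V$, every member of $\cB'$ has the same number $d_\Delta$ of elements in $\Delta$. Every element of $\Delta$ lies in a fraction $d_\Delta/|\Delta|$ of these members. So the average number of elements of $S$ in a member of $\cB'$ is at most
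\[
\sum_{\Delta:\ |\Delta|>kb}\frac{b\,d_\Delta}{|\Delta|}<\frac1k\sum_\Delta d_\Delta\le1.
\]
Hence some member misses $S$, a contradiction.
\end{proof}

\begin{theorem}\label{crit}
Given a prime graph $X\in\fU_\ell$, one can find in polynomial time a canonical colored set $\Sigma$ of nodes and a canonical set $\Omega_1\subseteq\Omega$ such that:
\begin{enumerate}
\item the color classes of $\Sigma$ have size at most $8k\ell$;
\item the graph $X[\Omega_1]$ is locally circular;
\item two distinct vertices, not both in $\Omega_1$, are adjacent if and only if they lie in the bag of a common node of $\Sigma$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $\cB$ consist of the sets $\cY$ of at most $k$ nodes for which $K\cup\bigcup_{Y\in\cY}\beta(Y)$ does not induce a locally circular graph. As $k$ is a constant, $\cB$ can be listed in polynomial time. By Lemma~\ref{central}, each member of $\cB$ contains a special node. Theorem~\ref{few} and Lemma~\ref{average} give a set $\Sigma$ that satisfies (1) and meets every member of $\cB$. Put
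\[
\Omega_1=K\cup\bigcup_{Y\notin\Sigma}\beta(Y).
\]
Any $k$ vertices of $\Omega_1$ are covered by $K$ and at most $k$ bags of nodes outside $\Sigma$, which proves (2). By Lemma~\ref{bags}, an edge with an end outside $\Omega_1$ lies in the bag of a node, and this node must belong to $\Sigma$. Since bags of nodes are cliques, (3) follows.
\end{proof}

Borrowing the term from \cite{ANPZ}, we call $\Sigma$ the \emph{critical set} of $X$.

\section{Locally circular posets}\label{s:poset}

\subsection{The poset of a graph}
We consider finite posets $P$ with an order reversing involution $x\mapsto x^*$ such that $x$ and $x^*$ are always distinct and incomparable. A \emph{model} of a subset closed under the involution assigns to each of its elements a proper closed arc of a circle, so that $x\le y$ if and only if the arc of $x$ lies in the arc of $y$. We call $P$ \emph{locally circular} if every union of at most $50$ pairs $\{x,x^*\}$ has a model. Subsets closed under the involution inherit this property.

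Let $X$ be a graph without twins and universal vertices. Let $P(X)$ consist of two elements $v^+,v^-$ for each vertex $v$, exchanged by the involution. For distinct $u,v$, put
\begin{align*}
u^+<v^+\text{ and }v^-<u^-&\quad\text{if } N[u]\subseteq N[v],\\
u^+<v^-&\quad\text{if $u,v$ are nonadjacent},\\
u^-<v^+&\quad\text{if $u,v$ are covering}.
\end{align*}
The isomorphisms of such graphs correspond exactly to the isomorphisms of these structures that preserve the signs and the involution.

\begin{lemma}\label{toposet}
If $X$ is locally circular, then $P(X)$ is a locally circular poset.
\end{lemma}
\begin{proof}
Take a set $U$ of at most $50$ vertices. Add a nonneighbor of each vertex of $U$. For each ordered pair in $U$ with $N[u]\not\subseteq N[v]$, add a vertex of $N[u]\setminus N[v]$. For each adjacent pair in $U$ that is not covering, add two vertices witnessing this. We get an induced subgraph with at most $100+2\cdot50\cdot49=k$ vertices, so it is circular-arc.

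This subgraph has no universal vertex, and it defines the same relations on $U$ as $X$ does. Both facts survive when we keep just one vertex of each twin class, including all of $U$. Now apply Theorem~\ref{norm}. Assign to $v^+$ the arc of $v$ and to $v^-$ the closure of its complement. This is a model. The existence of these models also shows that $<$ is a strict order.
\end{proof}

\subsection{Traces}
For the rest of this section, $P$ is a locally circular poset with a coloring that is equitable for the order and the involution, and $\Delta$ is a class with $|\Delta|\ge2$. The number of elements below $x$ depends only on the class of $x$. Hence each class is an antichain, and all comparabilities between two classes have the same direction.

Starting from $\Delta$, add classes in the order of their colors whenever the union remains an antichain. Denote the result by $A$. By equitability, $A$ is a maximal antichain. Call $y\in P$ \emph{upper} if $y\ge a$ for some $a\in A$, and \emph{lower} otherwise. This depends only on the class of $y$, and an upper element is never below a lower one. The \emph{trace} of $y$ is
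\[
T(y)=\{a\in A:\ a\le y\text{ or }y\le a\}.
\]
It is nonempty by maximality. It is also a proper subset of $A$. Indeed, take $a\in T(y^*)$ and suppose that $y$ is upper with $a\le y$. Then $y^*\le a$ gives $y^*\le y$, while $a\le y^*$ gives $a\le y\le a^*$. Both are impossible. The argument for lower $y$ is dual.

To an ordered pair of distinct elements $x,y$ we attach two sets and a condition:
\[
\begin{array}{cc|cc|c}
x&y&U&W&\text{condition}\\\hline
\text{upper}&\text{upper}&T(x)&T(y)&x<y\\
\text{lower}&\text{lower}&T(y)&T(x)&x<y\\
\text{lower}&\text{upper}&T(x)&A\setminus T(y)&x\not<y
\end{array}
\]
By transitivity, the condition implies $U\subseteq W$ in each row. The pair is a \emph{tie} if $U\subsetneq W$ and the condition fails. The \emph{triangle} of a tie is the partition of $A$ into the three nonempty sets $U$, $W\setminus U$ and $A\setminus W$. A \emph{hyperedge} is a trace, a set of a triangle, or the complement of one of these.

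\begin{lemma}\label{seven}
For any seven hyperedges there is a cyclic order on $A$ in which all of them are intervals.
\end{lemma}
\begin{proof}
The hyperedges are defined by a set $Y$ of at most $14$ elements of $P$. Choose one element from each cell of the family $\{T(y):y\in Y\}$, stopping at $29$ elements if there are more cells. Let $A'$ be the chosen set and $s=|A'|$. Take a model of $Y\cup A'$ on the circle $\mathbb R/\mathbb Z$, and lift the arcs to intervals of $\mathbb R$.

The lifts of the arcs of $A'$ are pairwise non-nested. So we can number them as $[l_i,r_i]$, $i\in\mathbb Z$, with both sequences of ends increasing. Choose increasing bijections $f,g:\mathbb R\to\mathbb R$ such that
\[
f(l_i)=g(r_i)=i,\qquad f(t+1)=f(t)+s,\qquad g(t+1)=g(t)+s.
\]
For a lift $[l,r]$ of $y$, put $\lambda_y=f(l)$ and $\rho_y=g(r)$. Then $x\le y$ if and only if $\lambda_y\le\lambda_x$ and $\rho_x\le\rho_y$ for some choice of lifts.

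Identify $A'$ with the integer points of the circle $\mathbb R/s\mathbb Z$. Suppose that $T(y)$ meets $A'$. Let $I(y)$ be the image on this circle of $[\lambda_y,\rho_y]$ if $y$ is upper, and of $[\rho_y,\lambda_y]$ if $y$ is lower. Its integer points are exactly $T(y)\cap A'$. Thus all the traces are intervals on $A'$. Fourteen cyclic intervals have at most $28$ cells, so $A'$ in fact represents every cell. In particular, each $I(y)$, $y\in Y$, is defined and is a proper arc, possibly a single point.

In the three rows of the table, the condition is equivalent, respectively, to
\[
I(x)\subseteq I(y),\qquad I(y)\subseteq I(x),\qquad I(x)\cap I(y)=\varnothing.
\]
So it always says that $J\subseteq J'$ for two arcs whose sets of integer points are $U\cap A'$ and $W\cap A'$. For a tie we have $J\not\subseteq J'$, and then $J'\setminus J$ is connected. Hence $W\setminus U$ is an interval on $A'$. Finally, replace each element of $A'$ by its whole cell.
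\end{proof}

\subsection{Parts and zones}
Consider the connected components, under crossing, of the family of hyperedges. Call a set \emph{strong} if it or its complement is a singleton, a hyperedge crossing no hyperedge, or a cell of a component with more than one member. By Lemma~\ref{cell}, a strong set crosses no hyperedge. By the same lemma, no two strong sets cross.

Put $w(S)=|A|\cdot|S\cap\Delta|+|S|$. Call $S$ \emph{light}, \emph{balanced} or \emph{heavy} according as $w(S)$ is less than, equal to, or greater than $w(A)/2$. A set that is not heavy contains at most half of $\Delta$. Singletons are not heavy. Two balanced sets that do not cross are equal or complementary, so there is at most one complementary pair of balanced strong sets.

For the rest of this section, assume that there is no balanced strong set. Two light sets cannot cover $A$. So the maximal light strong sets partition $A$ into $m\ge3$ sets, which we call \emph{parts}. At least two parts meet $\Delta$. Let $\cC$ be the family of hyperedges $D$ such that both $D$ and $A\setminus D$ are unions of at least two parts.

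\begin{lemma}\label{parts}
Every hyperedge outside $\cC$, or its complement, lies in a part. If $\cC\ne\varnothing$, then $\cC$ is connected under crossing and its cells are the parts.
\end{lemma}
\begin{proof}
Let $D$ be a hyperedge that is not heavy. A part does not cross $D$ and does not cover $A$ together with $D$. So $D$ lies in a part or is a union of parts. Its complement is not light and hence does not lie in a part. This proves the first statement.

If moreover $D\in\cC$, then $D$ is not strong, so its component $\cD$ has more than one member. Suppose that a cell of $\cD$ is heavy. Its complement is light and strong, so it lies in a part. It also contains $D$ or $A\setminus D$, which is impossible. Thus every cell is light and lies in a part. Conversely, each part lies in a cell by Lemma~\ref{cell}, since its complement is heavy. So the cells of $\cD$ are the parts, and $\cD\subseteq\cC$. Lemma~\ref{cell} also shows that every member of $\cC$ crosses a member of $\cD$. Hence $\cC=\cD$.
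\end{proof}

The \emph{rounding} $\wh D$ of a hyperedge $D$ is $B$ if $D$ lies in a part $B$, is $A\setminus B$ if $A\setminus D$ lies in a part $B$, and is $D$ otherwise. The pair $\{\wh D,A\setminus\wh D\}$ is the \emph{zone} of $D$. We write $\wh T(x)$ for the rounding of $T(x)$, and define the zone of $x$ to be that of $T(x)$. A hyperedge splits at most one part $B$, and in that case its zone is $\{B,A\setminus B\}$, which we call the zone of $B$.

\begin{lemma}\label{zones}
\leavevmode
\begin{enumerate}
\item The three sets of a triangle either are all unions of parts or are all in the zone of one part. The former holds if the two elements of the tie are in different zones.
\item Let $x,y$ be in different zones and form no tie in either order. Then each applicable condition of the table holds if and only if $\wh U\subseteq\wh W$. Thus the order relation between $x$ and $y$ is determined by $\wh T(x)$, $\wh T(y)$ and the classes of $x$ and $y$.
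\end{enumerate}
\end{lemma}
\begin{proof}
(1) Suppose that a part $B$ meets two sets of the triangle. Each of these two lies in $B$ or has its complement in $B$. In either case, two sets of the triangle lie in $B$ and the third has its complement in $B$. Then all three, and hence both elements of the tie, are in the zone of $B$.

(2) We have $U\ne W$, so the condition holds if and only if $U\subseteq W$. Rounding changes $U$ only if $U$ splits a part $B$. In that case $W$ does not split $B$, and $A\setminus W\not\subseteq B$. If $U\subseteq B$, then $U\subseteq W$ is equivalent to $B\subseteq W$. If $A\setminus U\subseteq B$, then neither $U$ nor $A\setminus B$ lies in $W$. So $U$ may be replaced by $\wh U$. Passing to complements, $W$ may then be replaced by $\wh W$.
\end{proof}

\subsection{Flags}
A \emph{flag} is a pair $(S,E)$ with $S\in\cC$ and $E\subseteq S$ such that either $E=S\cap S'$ for some $S'\in\cC$ crossing $S$, or both $E$ and $S\setminus E$ are hyperedges. Consider a cyclic order in which $S$ and the one or two hyperedges witnessing the flag are intervals. In it, $E$ is a nonempty proper segment at one end of $S$.

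\begin{lemma}\label{flags}
Let $\cC\ne\varnothing$. The following constructions are canonical in the given data and take polynomial time.
\begin{enumerate}
\item A flag determines a linear order of the parts.
\item A set $S\in\cC$ determines one or two flags.
\item An ordered pair of distinct parts $B,B'$ determines one or two flags.
\item A part $B$ that is a set of some triangle consisting of unions of parts determines one or two flags.
\end{enumerate}
\end{lemma}
\begin{proof}
All cyclic orders below are provided by Lemma~\ref{seven}.

(1) Let $(S,E)$ be a flag. We claim that a set $S'\in\cC$ crossing $S$ is determined by the triple $(|S'|,|S'\cap S|,|S'\cap E|)$. Suppose that $S'$ and $S''$ have the same triple. Take a cyclic order for these two sets and the flag, in which $E$ is an initial segment of $S$. An initial segment of $S$ of size $t<|S|$ meets $E$ in $\min(t,|E|)$ elements, and a final segment of size $t$ meets it in fewer. Hence $S'\cap S=S''\cap S$. So $S'$ and $S''$ extend past the same end of $S$. They are therefore nested, and so equal.

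Now run a breadth-first search in $\cC$ from $S$. List the new sets $S'$ crossing the current set $S$ in the order of their triples, and give $S'$ the flag $(S',S'\cap S)$. This orders $\cC$. Order the parts by their membership vectors, which are distinct by Lemma~\ref{parts}.

(2) Take the flags $(S,S\cap S')$ with $S'$ crossing $S$ and $|S\cap S'|$ minimum. Among three such intersections, two would lie at the same end of $S$ and hence coincide.

(3) Consider the sets of minimum size among the members of $\cC$ that contain $B$ and miss $B'$. If there is only one, apply (2). Otherwise they pairwise cross. Take the flags $(S,S\cap S')$ for those ordered pairs of them with $|S\cap S'|$ minimum.

The unordered pair $\{S,S'\}$ is unique. Indeed, take a cyclic order for two such pairs and cut it at an element of $B'$. We obtain at most four intervals of equal length with a common element. The leftmost and the rightmost of them have a strictly smaller intersection than any other two.

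(4) Let the triangle be $B,E,G$. Since $m\ge4$, we may assume that $G$ contains at least two parts. Then $(B\cup E,B)$ is a flag. Take all flags $(S,B)$ such that $S\setminus B$ is a hyperedge and $|S|$ is minimum. Suppose that there are three, and take a cyclic order for the seven sets $B$, $S_i$, $S_i\setminus B$. Two of the $S_i$ extend $B$ in the same direction, so they coincide.
\end{proof}

\section{The hypergraph associated with a locally circular graph}\label{s:desc}

A \emph{decomposition} of a colored poset is a partition into at least two sets closed under the involution, such that the order relation between elements of different sets depends only on their colors.

\begin{theorem}\label{split}
Let $P$ be a locally circular poset with $|P|>2$ and an equitable coloring $\pi$. One can canonically find, in polynomial time, one of the following:
\begin{enumerate}
\item[(a)] a proper refinement of $\pi$;
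\item[(b)] a decomposition of $P$;
\item[(c)] an integer $q\ge2$ and a nonempty set of at most $q^4$ refinements of $\pi$, each of which divides every class $\Gamma\in\pi$ into classes of size at most $|\Gamma|/q$.
\end{enumerate}
\end{theorem}
\begin{proof}
We compute several canonical integer or vector valued functions on $P$. If one of them is not constant on some class, we use it to return (a). So we assume that all of them are constant on classes.

Call two distinct classes \emph{linked} if some but not all pairs between them are comparable. Define a graph $F$ on $P$ as follows. For linked classes $\Gamma,\Lambda$, join the comparable pairs if they form at most half of $\Gamma\times\Lambda$, and join the incomparable pairs if they form at most half. The involution is an automorphism of $F$. If $F$ with the edges $xx^*$ added is disconnected, then its components form a decomposition, and we return (b).

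So assume that $F$ has at most two components, and that the involution exchanges them if there are two. As $|P|>2$, the graph $F$ has no isolated vertex. Hence every class is linked to another one and, by equitability, has at least two elements. Let $\fC$ be the set of classes reachable by links from the first class. Every class belongs to $\fC$ or is the image of a member of $\fC$ under the involution. It therefore suffices to divide the classes of $\fC$ as in (c) and then pass to the equitable refinement.

For each $\Delta\in\fC$, carry out the constructions of Section~\ref{s:poset}. One of four cases occurs.

\smallskip
\emph{Case 1: there is a balanced strong set.} Let $B_1,B_2$ be the unique complementary pair of such sets. No trace crosses them. Assign $x$ to $B_i$ if $T(x)\subseteq B_i$. If there is no such $i$, assign it to the set $B_i$ containing $A\setminus T(x)$.

For each $x$, count the elements of every class that are assigned to the same set as $x$. This vector is constant on $\Delta$, and $\Delta$ meets both sets. Hence every class is divided into two equal halves. The two orderings of $B_1,B_2$ give (c) with $q=2$.

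\smallskip
In the other cases the parts are defined. The \emph{type} of $\wh T(x)$, namely a part, the complement of a part, or a member of $\cC$, is constant on each class.

\smallskip
\emph{Case 2: $m\ge4$ and $\cC=\varnothing$.} Every zone is the zone of a part. A triangle consisting of unions of parts would contain a member of $\cC$. So by Lemma~\ref{zones}(1), there are no ties between different zones. For distinct parts $B,B'$, the only inclusion of $B$ or $A\setminus B$ in $B'$ or $A\setminus B'$ is $B\subseteq A\setminus B'$. By Lemma~\ref{zones}(2), the order relation between elements of different zones thus depends only on their classes. In particular, linked classes meet a common zone.

For each $x$, count the elements of every class in the zone of $x$. This vector is constant on classes. It follows that all classes of $\fC$ meet the same $r$ zones and are divided equally among them. Here $r\ge2$, because $\Delta$ meets at least two parts.

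If $r\ge3$, then more than half of the pairs between two classes of $\fC$ lie in different zones, so none of these pairs is an edge of $F$. Then $F$ has at least three components, a contradiction. Hence $r=2$, and the two orderings of these zones give (c) with $q=2$.

\smallskip
\emph{Case 3: $m=3$ or $\cC\ne\varnothing$, and $\wh T$ is nonconstant on every class of $\fC$.} The number of elements in the class of $x$ that share the value $\wh T(x)$ is constant on classes. So $\wh T$ divides each $\Gamma\in\fC$ into $q_\Gamma\ge2$ sets of equal size. Let $q$ be the least of the numbers $q_\Gamma$, and let $\Gamma$ be the first class attaining it.

We choose a canonical set of at most $q^4$ linear orders of the parts. If $m=3$, take all six. If the $q$ values of $\wh T$ on $\Gamma$ belong to $\cC$, then Lemma~\ref{flags}(1),(2) give at most $2q$ orders. Otherwise these values specify $q$ parts, and Lemma~\ref{flags}(1),(3) give at most $2q^2$ orders. For each order, refine the color of $x$ by the set of positions of the parts contained in $\wh T(x)$. This gives (c).

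\smallskip
\emph{Case 4: $m=3$ or $\cC\ne\varnothing$, and $\wh T$ is constant on some class of $\fC$.} We claim:
\begin{itemize}
\item[($*$)] $\Delta$ meets exactly two parts $B_1,B_2$, and there is $y\in P$ such that $T(y)\cap\Delta$ is one of the sets $\Delta_i=\Delta\cap B_i$.
\end{itemize}

Let $S$ be the value of $\wh T$ on the first class of $\fC$ on which it is constant. Each of the conditions $\wh T(x)=S$ and $\wh T(x)=A\setminus S$ defines a union of classes. Let $Z$ be the set of elements satisfying one of them. Then $Z$ misses $\Delta$, because $\wh T$ is nonconstant on $\Delta$. Hence there are linked classes $\Gamma\subseteq Z$ and $\Lambda\subseteq P\setminus Z$.

Some $x\in\Gamma$ and $y\in\Lambda$ form a tie. Otherwise, by Lemma~\ref{zones}(2), each element of $\Lambda$ would be comparable with all or none of $\Gamma$. By equitability, the two classes would then not be linked. By Lemma~\ref{zones}(1), the triangle of this tie consists of unions of parts, and one of its sets is $S$ or $A\setminus S$.

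If $m=3$, the triangle consists of the three parts. The set $\Delta$ misses the part whose zone contains $x$, so it meets exactly the other two. One of those two is $T(y)$ or its complement. This proves ($*$).

Let $m\ge4$. If $S\in\cC$, apply Lemma~\ref{flags}(2) to $S$. Otherwise $S$ or $A\setminus S$ is a part. This part is then a set of the triangle, and we apply Lemma~\ref{flags}(4) to it. Either way we obtain a canonical set of one or two linear orders of the parts. For $\delta\in\Delta$, the set of positions taken in these orders by the part containing $\delta$ does not depend on $\delta$. So $\Delta$ meets exactly two parts.

Some member of $\cC$ separates these two parts. If neither it nor its complement is a trace, then it comes from a triangle, which consists of unions of parts by Lemma~\ref{zones}(1). The two parts lie in different sets of this triangle, so $U$ or $W$ separates them. In all cases a trace separates them, and ($*$) is proved.

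A part contains at most half of $\Delta$, so $|\Delta_1|=|\Delta_2|$. We call $\Delta_1,\Delta_2$ the \emph{halves} of $\Delta$. Since a trace splits at most one part, we also have:
\begin{itemize}
\item[($**$)] a trace containing exactly $|\Delta|/2$ elements of $\Delta$ meets $\Delta$ in a half.
\end{itemize}

\smallskip
\emph{Conclusion.} If some $\Delta\in\fC$ falls under one of Cases 1--3, we use the first such class. Suppose that all of them fall under Case 4, so that each class of $\fC$ has its own halves. We show that separating the halves of one class separates the halves of all.

Let $\Delta,\Lambda\in\fC$ be linked. Traces and zones refer to $\Delta$ unless stated otherwise. The number $t=|T(z)\cap\Delta|$ is the same for all $z\in\Lambda$, and $0<t<|\Delta|$. Partition $\Lambda$ into $\Lambda_1,\Lambda_2$ as follows. If $t=|\Delta|/2$, let $\Lambda_i$ consist of the $z$ with $T(z)\cap\Delta=\Delta_i$. Otherwise, let it consist of the $z$ whose trace splits $\Delta_i$.

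In both cases $|T(z)\cap\Delta_1|$ takes a value $t_1$ on $\Lambda_1$ and a different value $t_2=t-t_1$ on $\Lambda_2$. By equitability, $\Delta_1$ and $\Delta_2$ are in equally many comparable pairs with $\Lambda$. Thus
\[
t_1|\Lambda_1|+t_2|\Lambda_2|=t_2|\Lambda_1|+t_1|\Lambda_2|,
\]
and so $|\Lambda_1|=|\Lambda_2|$.

We claim that $\Lambda_1,\Lambda_2$ are the halves of $\Lambda$. If $t=|\Delta|/2$, then the elements of $\Lambda$ comparable with a given $\delta\in\Delta_1$ are exactly those of $\Lambda_1$. The claim then follows from ($**$) applied to $\Lambda$.

Otherwise, let $y$ be given by ($*$) applied to $\Lambda$. The elements of $\Lambda$ equal to or comparable with $y$ form a half of $\Lambda$. Choose $i$ such that $y$ is not in the zone of $B_i$. The traces of all $z\in\Lambda_i$ split $B_i$ and have the same rounding. By Lemma~\ref{zones}(1), no such $z$ forms a tie with $y$. By Lemma~\ref{zones}(2), $y$ is comparable with all of them or with none. So $\Lambda_i$ lies in a half of $\Lambda$, and equals it by size.

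Since $t_1\ne t_2$, an equitable refinement of $\pi$ that separates the halves of $\Delta$ also separates the halves of $\Lambda$. By induction along the links, it separates the halves of every class in $\fC$. The two orderings of the halves of the first class now give (c) with $q=2$.
\end{proof}

For an expression $D$ over $\Omega$ and a function $f$ on $\Omega$, let $D[f]$ be obtained by substituting $f(v)$ for every occurrence of each vertex $v$.

\begin{theorem}\label{desc}
Given a locally circular graph $X$, one can construct in polynomial time a higher-order hypergraph $D(X)$ over $\Omega(X)$ with the following property. For any locally circular graphs $X,X'$ and any labelings $f,f'$ of their vertices,
\[
D(X)[f]=D(X')[f']
\]
if and only if some isomorphism from $X$ to $X'$ takes $f$ to $f'$.
\end{theorem}
\begin{proof}
Remove the universal vertices and record them as a multiset. In what remains, keep one vertex $v$ of each twin class, and let $M_v$ be that class. The resulting graph has no twins and no universal vertices. If it is nonempty, form its poset $P$, colored by the signs. By Lemma~\ref{toposet}, it is locally circular.

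We define an expression $D(P,\pi)$ recursively. Whenever a coloring is refined, we renumber the colors by integers and record which old color each new one refines. Every tuple is tagged by the rule that produced it. First replace $\pi$ by its canonical equitable refinement. If $P=\{v^+,v^-\}$, record the two colors and $M_v$; we call this a leaf. Otherwise apply Theorem~\ref{split}.
\begin{itemize}
\item In cases (a) and (c), record the multiset of the expressions $D(P,\pi')$, each with its table of colors, over the returned refinements $\pi'$.
\item In case (b), record the multiset of the expressions for the sets of the decomposition. Record also the table that gives the order relation between different sets in terms of colors.
\end{itemize}
The expression $D(X)$ consists of $D(P,\pi)$ and the multiset of universal vertices.

The construction is canonical and does not look at the labels. So isomorphic labeled graphs give equal expressions. For the converse, we show by induction that equal substituted expressions give an isomorphism of colored posets that preserves the multisets $f(M_v)$. This is clear for leaves. In cases (a) and (c), some refinement on one side has the same expression and table as some refinement on the other. Induction gives an isomorphism preserving the refined colors, and hence the original ones. In case (b), induction matches the sets of the two decompositions by color preserving isomorphisms. The tables agree, so the union of these maps is an isomorphism. An isomorphism of the whole posets preserves the signs, and so lifts to the labeled graphs.

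It remains to bound the size. If the class of $v^+$ has size $s$, then at most $s^4$ leaves belong to $v$. Indeed, (a) and (b) do not increase $s$ and pass $v$ to just one recursive call. Case (c) makes at most $q^4$ calls, in each of which the class has size at most $s/q$. Every call increases the number of colors or decreases $|P|$, so the depth is at most $|P|^2$. The whole recursion therefore has polynomial size.
\end{proof}

\section{Main algorithm and the proofs of Theorems \ref{main}--\ref{del}}\label{s:alg}

A \emph{code} is a string computed from a colored graph such that two graphs have the same code if and only if they are isomorphic. We first compute codes of prime graphs.

\medskip
\centerline{\bf Main Algorithm}
\medskip

\noindent{\bf Input:} a prime colored graph $X\in\fU_\ell$.

\noindent{\bf Output:} a code of $X$.
\smallskip

\noindent{\bf Step 1.} Construct and color the elimination tree of $X$ as in Section~\ref{s:tree}.
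\smallskip

\noindent{\bf Step 2.} Find the critical set $\Sigma$ and the set $\Omega_1$ by Theorem~\ref{crit}.
\smallskip

\noindent{\bf Step 3.} For each vertex $v$, let $f(v)$ be the pair consisting of the color of $v$ and the set $\{Y\in\Sigma:v\in\beta(Y)\}$.
\smallskip

\noindent{\bf Step 4.} Using Theorem~\ref{desc}, form the higher-order hypergraph
\[
O(X)=\bigl(D(X[\Omega_1])[f],\ \{\!\{f(v):v\in\Omega\setminus\Omega_1\}\!\}\bigr)
\]
over the colored set $\Sigma$.
\smallskip

\noindent{\bf Step 5.} Output the canonical form of $O(X)$ given by Theorem~\ref{hyp}(1).
\medskip

\begin{theorem}\label{prime}
Prime colored graphs $X,X'\in\fU_\ell$ are isomorphic if and only if $O(X)$ and $O(X')$ are isomorphic. The Main Algorithm outputs a code of polynomial length in time $2^{O(\ell)}n^{O(1)}$.
\end{theorem}
\begin{proof}
Steps 1--4 are canonical, so an isomorphism of the graphs induces one of the hypergraphs. Conversely, let $g:\Sigma\to\Sigma'$ take $O(X)$ to $O(X')$, and let $f^g$ be the result of applying $g$ to the labels. By Theorem~\ref{desc}, some isomorphism $X[\Omega_1]\to X'[\Omega_1']$ takes $f^g$ to $f'$. The multisets of the remaining labels agree, so it extends to a bijection $\Omega\to\Omega'$ taking $f^g$ to $f'$.

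This bijection preserves colors. By Theorem~\ref{crit}(3), two vertices not both in $\Omega_1$ are adjacent exactly when the sets in their labels intersect. So it is an isomorphism.

Steps 1--4 take polynomial time. The classes of $\Sigma$ have size at most $8k\ell$, so Step~5 takes time $2^{O(\ell)}n^{O(1)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Compute the modular decomposition tree of $X$ \cite{Gal}, which is canonical and can be found in polynomial time. Each quotient graph in it is complete, edgeless or prime. It is isomorphic to an induced subgraph of $X$, so it belongs to $\fU_\ell$.

Assign codes from the leaves upwards, starting with the vertex colors. At an inner vertex of the tree, sort the distinct codes of the children. Color each vertex of the quotient by the position of its code in this list. The new code is the list followed by a code of the colored quotient. The latter is trivial to obtain for complete and edgeless quotients, and is given by Theorem~\ref{prime} for prime ones. Each child's code is written at most once, so all lengths are polynomial. We obtain a code of $X$ in time $2^{O(\ell)}n^{O(1)}$.

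This works for arbitrary vertex colorings. The standard reductions by individualizing vertices \cite{Gur,Mat} therefore give a canonical labeling and generators of $\aut(X)$ with polynomially many calls.

For the second bound, process the decomposition trees of both graphs together. Sort their subtrees into isomorphism classes by pairwise tests instead of codes. For prime quotients, compare the hypergraphs $O(\cdot)$ by Theorem~\ref{hyp}(2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{dich}]
The first statement follows from Theorem~\ref{main}. The second follows from \cite{LB,AZ}; we recall the short argument. Let $G$ be a bipartite graph with at least four vertices and sides $V_1,V_2$. We choose a connected graph $H$ and distinct points of $H$ corresponding to the vertices of $G$.

Suppose first that a component of a graph in $\cH$ has two cycles. It has two edges whose removal leaves it connected. Subdivide them, and use inner points of one for $V_1$ and of the other for $V_2$. Otherwise the components have unboundedly many leaves. Choose one with at least $|V_1|+|V_2|$ leaves, and use leaves as the points.

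Represent each vertex of $G$ by its point. Represent each edge $uv$ of $G$ by the whole of $H$ without the points $u$ and $v$, which is connected. In the complement of the resulting $H$-graph, $V_1\cup V_2$ is a clique. The other vertices are the edges of $G$, each adjacent just to its two ends, and they are the only vertices of degree two. So the $H$-graph determines $G$ up to isomorphism. It can be written down without knowing $H$, and isomorphism of bipartite graphs is GI-complete.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{del}]
Apply Lemma~\ref{average} to the colored set $\Omega$ and the family of all sets of at most $k$ vertices that do not induce a circular-arc graph. We get a canonical colored set $\Sigma\subseteq\Omega$, with classes of size at most $kd$, such that $X-\Sigma$ is locally circular.

Label each $v\notin\Sigma$ by the pair $f(v)$ consisting of its color and its set of neighbors in $\Sigma$. The expression $D(X-\Sigma)[f]$, together with the colored graph $X[\Sigma]$, is a higher-order hypergraph over $\Sigma$. By Theorem~\ref{desc}, it determines $X$ up to isomorphism. Theorem~\ref{hyp}(1) gives a code in time $2^{O(d)}n^{O(1)}$. Individualizing vertices preserves the hypothesis, so a canonical labeling follows as before.
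\end{proof}

\section{Concluding Remarks}

The exponent of $n$ in our bounds is an absolute constant, but a very large one. It comes from listing the family $\cB$ in Section~\ref{s:crit}. It would be interesting to find the critical set without this enumeration.

The parameter $\ell$ affects the running time only through Theorem~\ref{hyp}, so any improvement there carries over to Theorem~\ref{main}. Conversely, a hypergraph on $\ell$ vertices is encoded by a colored split graph in $\fU_\ell$, in which the hyperedges form the clique. Any improvement of the factor $2^{O(\ell)}$ thus also applies to hypergraph isomorphism parameterized by the number of vertices.

Finally, Theorems~\ref{main} and~\ref{del} suggest a common generalization. Is isomorphism FPT in $d+\ell$ for the graphs that belong to $\fU_\ell$ after the deletion of $d$ vertices?

\end{document}
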